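# Versality and finite determinacy for arbitrary formal foliations of the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattei and Salem proved that a "good" non-dicritical formal 1-form has a versal deformation with constant semi-local type if and only if it is of finite formal type (t.f.f.). We treat all formal 1-forms with an isolated singularity, dicritical or not. We determine those which are t.f.f., and show that the equivalence fails for exactly one class, attached to the infinite dihedral group. We prove that, without exception, a form is t.f.f. if and only if it is determined by its semi-local type and a finite jet. Finally, t.f.f. forms are Krull generic among all non-dicritical forms.

## Introduction

Reduced singularities of plane foliations are formally classified by the normal forms of Poincaré and Dulac. For nilpotent singularities, Cerveau and Moussu [CM] used the holonomy of the exceptional divisor instead. Mattei and Salem [MS] addressed the general case. They fix the *semi-local type*, which consists of the reduction tree, the local types of the reduced singularities and the holonomy representations, and they study the moduli that remain.

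Throughout, $\omega\in\mathbb C[[x,y]]dx+\mathbb C[[x,y]]dy$ has an isolated singularity which is not reduced. We write $E:M\to\mathbb C^2$ for its reduction, $D$ for the exceptional divisor and $\mathcal F$ for the reduced foliation, which is transversely formal (t.f.) along $D$.

• **Versal deformations.** Let $P$ be a germ of manifold. As in [MS], $\mathcal O_P[[\,\cdot\,]]$ denotes series whose coefficients are holomorphic on a common polydisc. Deformations of $\omega$ over $P$ and their conjugacies have coefficients in $\mathcal O_P[[x,y]]$, and conjugacies are the identity at $t=0$.

A deformation is *SL-equisingular* if it is equireducible and trivial along each open set of a distinguished covering $\mathcal U$ of $D$ (§1.1). Such a deformation is *SL-versal* if every SL-equisingular deformation is conjugate to one of its holomorphic pull-backs. Its Kodaira–Spencer map takes values in $H^1(\mathcal U,\mathcal B)$, where $\mathcal B$ is the sheaf of basic vector fields. The form $\omega$ is *t.f.f.* if this space is finite dimensional.

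The first main theorem of [MS] concerns non-dicritical forms that are *good*: some holonomy group is infinite, or some singular point has no t.f. first integral. It states that such a form is t.f.f. if and only if it has an SL-versal deformation. The authors expected that goodness could be weakened. We find the exact condition.

• **Dihedral foliations.** The components of $D$ and the singular points of $\mathcal F$ are the vertices of a tree, the *nerve*, whose edges are punctured discs in $D$. A vertex or edge is *green* if it carries a non-constant first integral, and *red* otherwise. For a green edge $e$ with endpoint $v$, let $d(v,e)$ be the order of the primitive first integral of $v$ as a series in that of $e$. Set $d(v,e)=\infty$ if $v$ is red.

A *bridge* is a path of green edges whose two extreme degrees are at least 2 and whose other degrees are 1. A subtree is *repulsive* if every edge outside it is green and has degree 1 at its farther endpoint.

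We call $\omega$ *dihedral* if it has a repulsive bridge whose extreme degrees both equal 2. The two ends then define involutions $\sigma,\sigma'$ of one formal disc. The *order* of $\omega$ is the odd integer $k$ such that $\sigma\sigma'(u)=u+cu^{k+1}+\cdots$ with $c\ne0$. It is $\infty$ if $\sigma=\sigma'$.

**Main Theorem 1.**
1. *The form $\omega$ has an SL-versal deformation if and only if it is t.f.f. and is not dihedral of order $\ge3$.*
2. *In that case, an SL-equisingular deformation is SL-versal if and only if its Kodaira–Spencer map is surjective.*
3. *There are holomorphic dihedral forms of every odd order. Hence some t.f.f. forms have no SL-versal deformation.*

**Main Theorem 2.** *The form $\omega$ is t.f.f. if and only if its nerve has no bridge or $\omega$ is dihedral of finite order.*

• **Finite determinacy and genericity.** The invariants of [MS] classify deformations. Our next result compares individual foliations. A form $\omega'$ with the same high order jet as $\omega$ has the same reduction and the same singular points. It has *the same semi-local type* if the two reduced foliations are t.f. conjugate at each singular point and have conjugate holonomy representations on each invariant component.

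**Main Theorem 3.** *The form $\omega$ is t.f.f. if and only if, for some $n$, every form with the same $n$-jet and the same semi-local type as $\omega$ is formally conjugate to $\omega$.*

**Main Theorem 4.** *The non-dicritical forms without bridge contain a Krull open and dense subset of the set of all non-dicritical forms.*

For good non-dicritical forms, Main Theorem 2 is the criterion of [MS]. Main Theorem 4 is proved there for forms of the second kind, that is, without saddle-nodes tangent to $D$; see also [LF]. The coloured nerve, its pruning, and the passage from a preparation theorem to versality all come from [MS].

Marín, Mattei and Salem [MMS1–3] later constructed universal deformations and complete families for the *topological* classification of generalized curves of finite type. Truong [T] proved analytic finite determinacy at fixed holonomy for non-dicritical foliations with non-rational Camacho–Sad indices.

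**Plan of the article.**

**Chapter 1** collects gluing techniques.

**Chapter 2** proves Main Theorem 2 and constructs dihedral forms.

**Chapter 3** proves a preparation theorem, exhibits the obstruction to versality, and deduces Main Theorem 1.

**Chapters 4 and 5** prove Main Theorems 3 and 4.

## 1. Preliminaries on transversely formal foliations

### 1.1. Basic fields and local models

We use the minimal reduction in which dicritical components are pairwise disjoint and everywhere transverse to $\mathcal F$. Let $\mathcal O$ be the sheaf of t.f. functions along $D$, and $I$ the ideal of $D$. At a corner, a formal series is t.f. exactly when it is t.f. along each of the two branches.

Let $\Sigma$ consist of the singular points and the corners. If there are none, take for $\Sigma$ any point of $D$. The covering $\mathcal U$ consists of small neighbourhoods $U_c\subset D$ of the points $c\in\Sigma$, and of the sets $C^*=C\setminus\Sigma$, where $C$ is a component of $D$. These sets are Stein, and there are no triple intersections.

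Let $\Theta$ be the sheaf of t.f. vector fields tangent to $D$. Let $\mathcal B\subset\Theta$ consist of the fields preserving $\mathcal F$, and $\mathcal X\subset\mathcal B$ of those tangent to $\mathcal F$. The module $\mathcal X$ is invertible and $\Theta/\mathcal X$ is torsion free. The sheaf of *transverse fields* is $\mathcal T=\mathcal B/\mathcal X$.

On an invariant $C^*$, the sheaf $\mathcal T$ is locally constant with fibre $z\mathbb C[[z]]\partial_z$, and its monodromy is the holonomy. On a dicritical component, projection along the leaves identifies $\mathcal T$ with the holomorphic fields on that component vanishing at the corners.

We use two local models, in which $D=\{y=0\}$ or $\{xy=0\}$. At a singular point other than a saddle-node with weak separatrix in $D$, there are t.f. coordinates in which $\mathcal X$ is generated by
$$Y=x\partial_x+(\lambda+b(u))\,y\partial_y,\qquad \lambda\notin\mathbb Q_{>0}.\tag{1}$$
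Here $u=x^py^q$ and $b(0)=0$ if $\lambda=-p/q\le0$ in lowest terms, and $b=0$ otherwise ([MR1], [MR2], [MS, §3.1]). A corner on a dicritical component has this model with $\lambda=b=0$.

At the remaining saddle-nodes we can take
$$Y=Y_0+x^{p+1}r\,y\partial_y,\qquad Y_0=x^{p+1}\partial_x+(1+\mu x^p)y\partial_y,\quad p\geq1,\quad r\in\mathcal O.\tag{2}$$
To obtain this, make the separatrices the axes, truncate a formal normalizing map modulo a high power of $x$, and divide by a unit. At a corner, use a normalizing map which is t.f. along the strong separatrix $x=0$, as provided by (1).

### 1.2. SL-equisingular deformations

The local trivializations of an SL-equisingular deformation define a cocycle of automorphisms of the constant deformation. Its derivative at $t=0$ is the Kodaira–Spencer map. We quote the following result, which involves no foliation.

**Theorem 1.2.1** ([MS, §1.4]). *Reglue $M\times P$ along $\mathcal U$ by germs of t.f. automorphisms over $P$ which preserve $D\times P$ and are the identity at $t=0$. The result is t.f. isomorphic to a family of successive point blow-ups of $(\mathbb C^2,0)$ over $P$. If the cocycle is holomorphic, the isomorphism can be taken holomorphic.*

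By direct image, as in [MS, §4.1], every cocycle of automorphisms of the constant deformation comes from an SL-equisingular deformation. Cohomologous cocycles give conjugate deformations.

Given a deformation, let $\mathcal X_P,\mathcal B_P,\mathcal T_P$ be the sheaves of vertical fields corresponding to $\mathcal X,\mathcal B,\mathcal T$, restricted to $D$. Fix an effective divisor $Z$ with support $D$ such that $J=\mathcal O(-Z)$ is ample on $Z$. It exists because the intersection form is negative definite. We also write $J$ for the corresponding ideal in a deformation.

**Lemma 1.2.2.** *We have $H^1(\mathcal U,\mathcal B_P)\otimes_{\mathcal O_P}\mathbb C=H^1(\mathcal U,\mathcal B)$. The module $H^1(\mathcal U,\mathcal B_P)$ is finitely generated if and only if $H^1(\mathcal U,\mathcal T_P)$ is.*

*Proof.* By local triviality, restriction of cochains to $t=0$ is surjective, and its kernel is generated by the parameters. Since $H^1$ is a cokernel, the first assertion follows.

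The sets of $\mathcal U$ have bases of Stein neighbourhoods, so they are acyclic for $\mathcal X_P$. This gives an exact sequence
$$H^0(\mathcal U,\mathcal T_P)\to H^1(\mathcal U,\mathcal X_P)\to H^1(\mathcal U,\mathcal B_P)\to H^1(\mathcal U,\mathcal T_P)\to0.\tag{3}$$
By relative ampleness, there is $l_0$ such that the sheaves $J^l\mathcal X_P/J^{l+1}\mathcal X_P$, $l\ge l_0$, have no $H^1$ over any sufficiently small polydisc. Successive approximation gives $H^1(D,J^{l_0}\mathcal X_P)=0$. Thus $H^1(\mathcal U,\mathcal X_P)$ embeds in $H^1(D,\mathcal X_P/J^{l_0}\mathcal X_P)$, which is finitely generated by Grauert's theorem. ∎

### 1.3. Small automorphisms and gluing

The words *small* and *close* refer to adic topologies. An automorphism is small if it lies in $\exp(I^n\Theta)$ with $n$ large. A foliation is close to $\mathcal F$ if its local generators agree with those of $\mathcal X$ modulo $I^n\Theta$. When we say that small data give a small solution, we mean that for every $l$ there is $n$ such that data of order $n$ give a solution of order $l$.

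For $W\in I\Theta$, the map $\exp W$ preserves $\mathcal F$ if and only if $W$ is basic, as one sees by taking the logarithm of its action on $\Theta$. Its *transverse part* is then the exponential of the class of $W$ in $\mathcal T$.

**Lemma 1.3.1.** *On a Stein covering of $D$, or of an open subset of some $C^*$, every small cocycle with values in $\exp(I\Theta)$, $\exp(I\mathcal X)$ or $1+I$ is the coboundary of a small cochain. The orders involved do not depend on the covering.*

*Proof.* Filter these groups by the powers of $J$. For $L=\Theta$ or $\mathcal X$ we have $[J^aL,J^bL]\subset J^{a+b}L$. So the graded pieces are $J^lL/J^{l+1}L$, with $L=\Theta,\mathcal X$ or $\mathcal O$. Their $H^1$ vanishes for large $l$, by Serre's theorem on $Z$ or by Cartan's Theorem B. We solve order by order and pass to the limit. ∎

**Lemma 1.3.2.** *Let $U$ be a connected open subset of an invariant $C^*$. Two foliations on $U$, close to $\mathcal F$ and with holonomies conjugate by a small diffeomorphism, are conjugate by a small automorphism. Every representation close to the holonomy of $\mathcal F$ is, up to small conjugacy, the holonomy of a foliation on $U$ close to $\mathcal F$.*

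*Proof.* For the first assertion, extend the conjugacy by lifting paths along a fixed transverse fibration. For the second, replace the holonomy by the new representation in the transition maps of an atlas of flow boxes. This defines a small cocycle, which splits by Lemma 1.3.1. ∎

**Lemma 1.3.3.** *Let $\mathcal F_U$, $U\in\mathcal U$, be foliations close to $\mathcal F$, identified on the intersections by small automorphisms. The foliation obtained by gluing is identified, by small automorphisms on the sets $U$, with the reduction of a form $\omega'$ close to $\omega$.*

*Proof.* Splitting the cocycle gives a global t.f. foliation close to $\mathcal F$. Locally, $E^*\omega$ is a monomial times a form with coprime coefficients. Define the new foliation locally by forms close to $E^*\omega$ with the same monomial factors. Their ratios form a small cocycle of units, which also splits.

We obtain a global t.f. form close to $E^*\omega$. By Hartogs' theorem and the theorem on formal functions, it equals $E^*\omega'$. Its order of contact with $E^*\omega$ along the first exceptional component shows that $\omega'$ is close to $\omega$. ∎

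**Lemma 1.3.4.** *Let $G$ be $\widehat{\mathrm{Diff}}(\mathbb C,0)$ acting by conjugation on finite tuples of diffeomorphisms, or the group of formal coordinate changes and units acting on singular 1-forms. Fix an object $\xi$. If $g\xi$ is close to $\xi$, then $g\xi=g'\xi$ with $g'$ small.*

*Proof.* Let $S_n$ be the stabilizer of $j^n\xi$ in the algebraic group $G_n$ of $n$-jets. For fixed $l$, the images of the $S_n$ in $G_l$ form a decreasing sequence of algebraic subgroups, which is therefore stationary. These stable images surject onto one another as $l$ varies. Hence each of their elements is the jet of some $s\in G$ fixing $\xi$. For $n$ large and $j^ng\in S_n$, choose such an $s$ with $j^ls=j^lg$, and take $g'=gs^{-1}$. ∎

## 2. Characterization of t.f.f. singularities

### 2.1. The nerve

The nerve $N$ has a vertex for each invariant $C^*$, a vertex for each $U_c$ with $c$ singular, and a vertex for each dicritical component $\Delta$. The open set attached to the last is $\Delta\cup\bigcup_{c\in\Sigma\cap\Delta}U_c$. The edges are the punctured discs $U_c\cap C^*$ with $C$ invariant. For a vertex or edge $*$, write $U_*$ for its open set and $E_*=\mathcal T(U_*)$.

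An edge is green when its holonomy is periodic, and an invariant component when its holonomy group is finite. A singular point is green when it is a linearizable resonant saddle. Every edge at a green vertex is green. For green $*$, the first integrals form a ring $\mathbb C[[u_*]]$, and
$$E_*=u_*\mathbb C[[u_*]]\partial_{u_*}$$
(cf. [MS, §5.1]). Choose a basic field $R_*$ lifting $u_*\partial_{u_*}$. The maps $\exp(a(u_*)R_*)$ show that small diffeomorphisms of the variable $u_*$ lift to small automorphisms of $\mathcal F$ on $U_*$.

A dicritical vertex is red and has $\dim E_v\le3$. Its edges have trivial holonomy, so they are green. For any other red $*$ we have $\dim E_*\le1$. Indeed, the ratio of two transverse fields is a formal meromorphic first integral, and is therefore constant. For non-dicritical $v$, the restrictions $E_v\to E_e$ are injective.

It follows that *a sufficiently small automorphism of $\mathcal F$ has trivial transverse part on a red vertex or edge*. Along a dicritical component this holds even locally, since $I\Theta$ vanishes on the component.

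For a subtree $K$ and a deformation over $P$, put
$$H^1_P(K)=\operatorname{coker}\Big(\bigoplus_{v\in K}\mathcal T_P(U_v)\to\bigoplus_{e\in K}\mathcal T_P(U_e)\Big).$$
We omit $P$ when it is a point. The projection $H^1_P(N)\to H^1_P(K)$ is surjective.

**Lemma 2.1.1.** *The module $H^1(\mathcal U,\mathcal B_P)$ is finitely generated if and only if $H^1_P(N)$ is. If $K$ is repulsive, then $H^1_P(N)\simeq H^1_P(K)$.*

*Proof.* Restricting cochains to the dicritical components gives an exact sequence
$$0\to H^1_P(N)\to H^1(\mathcal U,\mathcal T_P)\to\bigoplus_\Delta H^1(\Delta,\mathcal T_P|_\Delta)\to0.$$
The last term is the cohomology of line bundles on families of compact curves, so it is finitely generated. Now apply Lemma 1.2.2.

If $d(v,e)=1$, the trivialization on $U_v$ shows that $\mathcal T_P(U_v)\to\mathcal T_P(U_e)$ is bijective. So a solution of the coboundary equation on a repulsive subtree extends outwards, one vertex at a time. ∎

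### 2.2. Cores and bridges

A *core* is a repulsive subtree with no green edge. It may be a single vertex.

**Lemma 2.2.1.** *The nerve has a core if and only if it has no bridge.*

*Proof.* If there is a core, any path of green edges has an end which is the farther endpoint of its edge. That end has degree 1, so the path is not a bridge.

Suppose there is no bridge. To each pair $(v,e)$ with $e$ green and $d(v,e)\ge2$, attach the component of $N\setminus e$ containing $v$.

If two such subtrees were disjoint, follow the path joining them up to the first vertex entered with degree $\ge2$. All the edges traversed are green. The portion starting at the last vertex left with degree $\ge2$ is then a bridge, a contradiction.

Pairwise intersecting subtrees of a tree have a common vertex $v_0$. Seen from $v_0$, every green edge has a farther endpoint of degree 1. That endpoint is green, and so are all the edges beyond it. Hence $v_0$ and the red edges form a core. ∎

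Let $K$ be a subtree whose edges are green and whose red vertices are ends of $K$. Choose positive weights $w_*$ with $w_v=d(v,e)w_e$, so that $w_v=\infty$ at red vertices. Put
$$\chi(K)=\sum_{e\in K}\frac1{w_e}-\sum_{v\in K}\frac1{w_v}.$$
Give $u_*^{j+1}\partial_{u_*}$ the weight $jw_*$. For green $*$, let $F^nE_*$ consist of the fields of weight $\ge n$. Restrictions preserve these filtrations, and
$$\dim E_*/F^nE_*=n/w_*+O(1).\tag{4}$$

**Lemma 2.2.2.** *If $N$ has a bridge and $\omega$ is not dihedral, some such subtree has $\chi(K)>0$.*

*Proof.* A bridge $B$ with extreme degrees $d,d'$ and edges of weight 1 has $\chi(B)=1-1/d-1/d'$. This is positive unless $d=d'=2$.

In the latter case $B$ is not repulsive. Take an edge $e$ violating repulsivity and nearest to $B$. Its nearer endpoint is green, so $e$ is green, and its farther endpoint has degree $\ge2$. Add to $B$ the path leading to that endpoint. Each added edge and its farther endpoint contribute $1/w_e-1/w_v\ge0$, and the last contribution is positive. ∎

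### 2.3. Pairs of involutions

On a bridge, the rings of first integrals of the edges and interior vertices are all identified with one ring $\mathbb C[[u]]$. Suppose both extreme degrees are 2. The end rings are then the invariants of involutions $\sigma,\sigma'$. With $V=u\mathbb C[[u]]\partial_u$, summation along the bridge gives
$$H^1(B)=V/(V^\sigma+V^{\sigma'}).\tag{5}$$

Choose $u$ so that $\sigma(u)=-u$, and write $\sigma\sigma'=\exp X$. Since $\sigma_*X=-X$, the coefficient of $X$ is an even series. So the order $k$ is odd or infinite, and
$$\sigma'=\psi^{-1}\sigma\psi,\qquad\psi=\exp(X/2).\tag{6}$$

**Lemma 2.3.1.** *Suppose $k<\infty$.*
1. *The sum $V^\sigma+V^{\sigma'}$ is direct and has codimension $(k-1)/2$.*
2. *Every small diffeomorphism is a product of small elements of $\exp V^\sigma$ and $\exp V^{\sigma'}$, in that order.*

*Proof.* The space $V^\sigma$ consists of the fields with odd coefficient, and $V^{\sigma'}=\psi^*V^\sigma$. For $W\in V^\sigma$, the even part of $\psi^*W$ is $\sinh(\frac12\operatorname{ad}X)W$. If $X=cu^{k+1}\partial_u+\cdots$ and $W=u^j\partial_u$, its leading term is
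$$\tfrac c2\,(j-k-1)\,u^{j+k}\partial_u.\tag{7}$$
This is non-zero because $j$ and $k$ are odd. So the sum is direct, and $u^2\partial_u,u^4\partial_u,\dots,u^{k-1}\partial_u$ span a complement.

Give $u^{j+1}\partial_u$ the weight $j$. By (7), a field $W$ of weight $\ge n>2k$ equals $A+A'$, with $A\in V^\sigma$ and $A'\in V^{\sigma'}$ of weight $\ge n-k$. The logarithm of $e^{-A}e^We^{-A'}$ has weight at least $2(n-k)>n$. Iterating proves the second assertion. ∎

### 2.4. Proof of Main Theorem 2, and examples

By Lemma 2.1.1, $\omega$ is t.f.f. if and only if $H^1(N)$ is finite dimensional.

If there is no bridge, let $K$ be a core. Then $H^1(N)=H^1(K)$ is finite dimensional, since all edges of $K$ are red.

If $\omega$ is dihedral, (5) and Lemma 2.3.1 give $\dim H^1(N)=(k-1)/2$ for finite $k$. For $k=\infty$ the dimension is infinite.

Otherwise, take $K$ from Lemma 2.2.2 and reduce the coboundary map modulo $F^n$. By (4), $\dim H^1(K)\ge n\chi(K)-O(1)$ for all $n$. So $H^1(N)$ is infinite dimensional. ∎

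For a dihedral form of finite order, Lemma 2.3.1 also gives $H^0(\mathcal U,\mathcal T)=0$. By (3),
$$\dim H^1(\mathcal U,\mathcal B)=\dim H^1(\mathcal U,\mathcal X)+(k-1)/2.$$
A dicritical form is t.f.f. exactly when it has a single dicritical component and that vertex is repulsive.

**Proposition 2.4.1.** *For every odd $k$ there is a holomorphic dihedral form of order $k$.*

*Proof.* Take A'Campo's curve $f=(x^2+y^3)(x^3+y^2)$ [A]. The reduction of $df$ is a chain of five components, along which $f$ has multiplicities $5,10,4,10,5$. Each component of multiplicity 10 meets one branch of the curve.

On a component of multiplicity $m$, the holonomy around a curve of multiplicity $m'$ is the rotation $e^{-2\pi im'/m}$. The five holonomy groups thus have orders $1,10,2,10,1$. On each component of multiplicity 10, the holonomy around the middle component has order 5. So the path joining these two components is a repulsive bridge with extreme degrees 2. Both end rings equal $\mathbb C[[f]]$, and we can take $u=\sqrt f$.

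Reglue the last edge $e$ of the bridge by $\exp(tu^kR_e)$, with $R_e$ holomorphic. Theorem 1.2.1 gives a holomorphic deformation with unchanged nerve and degrees. Its involutions satisfy $\sigma\sigma'_t=\exp(2tu^{k+1}\partial_u)$. Its fibres at small $t\ne0$ are therefore dihedral of order $k$. ∎

The form $df$ itself has order $\infty$. So being t.f.f. is not determined by the semi-local type alone.

## 3. SL-versal deformations

### 3.1. The preparation theorem

**Preparation Theorem 3.1.1.** *Suppose that $N$ has no bridge, or that $\omega$ is dihedral of order 1. Then $H^1(\mathcal U,\mathcal B_P)$ is finitely generated for every SL-equisingular deformation.*

*Proof.* We use Lemma 2.1.1. For a red edge, local triviality gives $\mathcal T_P(U_e)\simeq\mathcal O_P\otimes E_e$. This settles the case of a core.

In the dihedral case, the construction of §2.3 works over $\mathcal O_P[[u]]$. It gives $X_t=c(t)u^2\partial_u+\cdots$ with $c(0)\ne0$. Given a field with coefficient in $u\mathcal O_P[[u]]$, choose a polydisc on which all the coefficients involved are defined and $c$ does not vanish. The triangular system (7) can be solved on this one polydisc. Hence $H^1_P(B)=0$. ∎

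### 3.2. The dihedral obstruction

For $k\ge3$, zeros of $X_t$ can move away from $u=0$. Their multipliers are formal series in $t$ which may diverge arbitrarily fast.

**Theorem 3.2.1.** *A dihedral form of finite order $k\ge3$ has no SL-versal deformation.*

*Proof.* An SL-equisingular deformation $\eta$ over $P$ defines two involutions of $\mathcal O_P[[u]]$. Let $X_t=A(u,t)\partial_u$ be the logarithm of their product. It is intrinsic, because the rings of first integrals are. By formal Weierstrass division, $\mathbb C[[t,u]]/(A)$ is free of rank $k+1$ over $\mathbb C[[t]]$. Define
$$T_\eta(t)=\operatorname{Trace}\big(\text{multiplication by }(\partial_uA)^2\text{ on }\mathbb C[[t,u]]/(A)\big).$$
The class of $\partial_uA$ modulo $A$ does not depend on the coordinate $u$. So $T_\eta\in\mathbb C[[t]]$ is invariant under conjugacy, and $T_{\lambda^*\eta}=T_\eta\circ\lambda$.

Write $X_0=u^{k+1}a(u^2)\partial_u$, with $a(0)\ne0$. For any formal series $f$ in one variable, put
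$$X_t=u^{k-1}(u^2-t^2)\big(a(u^2)+tf(u^2)\big)\partial_u,\qquad t\in(\mathbb C,0).$$
The coefficient is even and divisible by $u^2$. The map $g_t=\exp(-X_0/2)\circ\exp(X_t/2)$ is tangent to the identity, its coefficients are polynomial in $t$, and $g_0=\mathrm{id}$.

Lift $g_t$ to the last edge of the bridge and reglue by it. This replaces $\sigma'$ by $g_t^{-1}\sigma'g_t$. By (6), the resulting deformation $\eta_f$ has the field $X_t$.

The root $u=0$ is multiple and contributes nothing to the trace. The roots $u=\pm t$ give
$$T_{\eta_f}=8t^{2k}\big(a(t^2)+tf(t^2)\big)^2.$$
The odd part of this series is $16t^{2k+1}a(t^2)f(t^2)$. Its coefficients in odd degrees $\ge2k+1$ can thus be prescribed arbitrarily.

Suppose $\eta$ is SL-versal. Write $T_\eta=\sum T_\alpha s^\alpha$ and $M_n=1+\max_{|\alpha|\le n}|T_\alpha|$. For a convergent map $\lambda$ with $\lambda(0)=0$, majorant series bound the coefficient of $t^n$ in $T_\eta\circ\lambda$ by $C^nM_n$, where $C$ depends on $\lambda$.

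Choose $f$ so that the coefficient of $t^n$ in $T_{\eta_f}$ is $n!\,M_n$ for all large odd $n$. Then $\eta_f$ is conjugate to no pull-back of $\eta$, a contradiction. ∎

### 3.3. Proof of Main Theorem 1

We follow the argument of [MS, §4.6]. Composing flows of cocycles of basic fields realizes any linear map $T_0P\to H^1(\mathcal U,\mathcal B)$ as a Kodaira–Spencer map. By the chain rule, an SL-versal deformation therefore has a surjective Kodaira–Spencer map, and $\omega$ is t.f.f. Together with Theorem 3.2.1, this proves the necessity statements.

Suppose now that $\omega$ is t.f.f. and not dihedral of order $\ge3$. By Main Theorem 2, the Preparation Theorem applies. Let $\eta$ be any SL-equisingular deformation over $Q$, with coordinates $s_i$, whose Kodaira–Spencer map is surjective. We have just seen that one exists. Let $\eta'$ be an SL-equisingular deformation over $P$, with coordinates $t_1,\dots,t_m$. The product of their cocycles defines a deformation over $R=P\times Q$ extending both.

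Lift a vector field $\xi$ on $R$ through the local trivializations. The differences of the lifts define a class $\kappa(\xi)\in H^1(\mathcal U,\mathcal B_R)$, which is $\mathcal O_R$-linear in $\xi$. By Lemma 1.2.2 and Nakayama's lemma, the $\kappa(\partial_{s_i})$ generate this module. So $\kappa(\xi)=0$ for some $\xi=\partial_{t_m}-\sum a_i\partial_{s_i}$.

This field lifts to a global t.f. field preserving the divisor and the foliation. Since $D$ is compact, the flow of the lift exists for small times. It identifies the deformation with a pull-back of its restriction to $t_m=0$. After $m$ such steps, the deformation is a pull-back of $\eta$, and hence so is $\eta'$.

This proves assertions 1 and 2. Assertion 3 follows from Proposition 2.4.1. ∎

## 4. Finite determinacy at fixed semi-local type

### 4.1. Small local conjugacies

**Proposition 4.1.1.** *Let $c$ be a singular point or a corner, and let $\mathcal F'$ be a germ at $c$ close to $\mathcal F$. If $c$ is singular, suppose that the two germs are t.f. conjugate. Then they are conjugate by a small automorphism.*

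*Proof. First case: the model (1).* Put $S=x\partial_x+\lambda y\partial_y$. The operator $\operatorname{ad}S$ is diagonal on monomial fields. On each $I^j\Theta/I^{j+1}\Theta$, its non-zero eigenvalues are bounded away from 0. Since $Y-S\in I\Theta$, the Poincaré–Dulac procedure can be run $I$-adically on fixed discs.

By a small automorphism, it removes the non-resonant terms from a generator of $\mathcal F'$ close to $Y$. If $\lambda\notin\mathbb Q$, or if $c$ is a regular corner, there are no resonant terms in $I\Theta$ and we are done. Otherwise, division by a unit gives (1) with a series $b'$ close to $b$.

If $b=0$, the holonomy of $\mathcal F'$ is periodic by hypothesis, so $b'=0$. If $b\ne0$, the fields $qub(u)\partial_u$ and $qub'(u)\partial_u$ are conjugate by a small diffeomorphism $\phi$, by finite determinacy in one variable. The map $\big(x,\,y(\phi(u)/u)^{1/q}\big)$ is the required conjugacy.

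*Second case: the model (2).* After a small change of coordinates, $\mathcal F'$ has a generator $Y'$ of the form (2) with $r'$ close to $r$. At a corner, it suffices to divide by a unit. At a smooth point of $D$, the operator $\operatorname{ad}Y$ on formal fields in $y^j\Theta/y^{j+1}\Theta$ is triangular with diagonal entries $j$. So a generator of $\mathcal F'$ is conjugate to $Y$ by a formal map which is the identity to high order in $y$. We truncate this map modulo a high power of $x$ and then divide by a unit.

The operators $Y$ and $Y'$ are bijective on every ideal $(x^iy^j)$ of $\mathbb C[[x,y]]$ with $j\ge1$. Hence there is a unique formal solution of
$$Y(\nu)=-x^{p+1}r,\qquad\nu(0,0)=0.$$
The map $H=(x,ye^\nu)$ conjugates $Y$ to $Y_0$. At a corner, expanding the equation in powers of $x$ shows that $H$ is t.f. along $x=0$. Define $\nu'$ and $H'$ likewise. Then
$$Y'(\nu'-\nu)=-x^{p+1}(r'-r)(1+y\partial_y\nu),$$
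so $\nu'-\nu$ is divisible by a high power of the equation of $D$. It remains to prove that the formal conjugacy $H'^{-1}H$ is t.f.

A formal automorphism of the foliation defined by $Y_0$ preserves both axes. It multiplies the closed form
$$\frac{dy}{y}-(1+\mu x^p)\frac{dx}{x^{p+1}}$$
by a constant, and the residue along $y=0$ shows that this constant is 1. Comparing polar parts, the first component of the automorphism is $\zeta x$ modulo $x^{p+1}$, with $\zeta^p=1$. If it is exactly $\zeta x$, the automorphism belongs to the algebraic group
$$\Gamma=\{(\zeta x,\gamma y):\ \zeta^p=1,\ \gamma\in\mathbb C^*\}.$$

Let $\Phi$ be a t.f. conjugacy from $\mathcal F$ to $\mathcal F'$. The above applies to $H'\Phi H^{-1}$, so $x\circ\Phi\equiv\zeta x$ modulo $x^{p+1}$. For a t.f. function $\tau$, the map $m\mapsto\exp(\tau(m)Y)(m)$ is a t.f. automorphism of $\mathcal F$ with first component $x(1-p\tau x^p)^{-1/p}$. Composing $\Phi$ with the inverse of such a map, we arrange that $x\circ\Phi=\zeta x$. Then $\Phi=H'^{-1}gH$ for some $g\in\Gamma$.

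For any $g\in\Gamma$, write $H^{-1}gH=(\zeta x,\sum a_j(x)y^j)$. For fixed $\zeta$, each $a_j$ is a polynomial in $\gamma$ with coefficients in $\mathbb C[[x]]$. It converges exactly when its value in $\mathbb C[[x]]/\mathbb C\{x\}$ is zero. So
$$\Gamma_n=\{g\in\Gamma:\ a_1,\dots,a_n\text{ converge}\}$$
is a decreasing sequence of Zariski closed sets. It is stationary from some $n_0$, which depends only on $\mathcal F$.

If $\mathcal F'$ is close enough to $\mathcal F$, then $H^{-1}gH\equiv\Phi$ modulo $y^{n_0+1}$. Hence $g\in\Gamma_{n_0}$, and all the $a_j$ converge. They converge on a common disc, because they solve a triangular system of linear differential equations singular only at $x=0$.

Thus $H^{-1}gH$ is t.f. along $y=0$. At a corner it is also t.f. along $x=0$, since $H$ is. Therefore $H'^{-1}H=\Phi\circ(H^{-1}gH)^{-1}$ is t.f. ∎

### 4.2. Proof of Main Theorem 3

*Finite formal type implies determinacy.* Let $\omega'$ be close to $\omega$ and of the same semi-local type. We first find a small conjugacy $\Phi_U$ from $\mathcal F$ to $\mathcal F'$ on each $U\in\mathcal U$.

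At singular points and corners, use Proposition 4.1.1, shrinking $U_c$ if necessary. On an invariant $C^*$, use Lemmas 1.3.4 and 1.3.2. Along a dicritical component, away from the corners, both foliations are transverse fibrations. Their first integrals $x,x'$ with equal restrictions to the component are close, which gives the conjugacy.

The maps $\Phi_U^{-1}\Phi_{U'}$ form a small cocycle of automorphisms of $\mathcal F$. By §2.1, its transverse part is trivial on red edges and along dicritical components. On a green edge $e$ with $d(v,e)=1$, we can make it trivial by composing $\Phi_{U_v}$ with a small automorphism of $\mathcal F$.

If there is a core, we do this for all green edges, moving outwards from the core. If $\omega$ is dihedral, apply Lemma 2.3.1(2) to the product of the transverse parts along the bridge. Modifying the conjugacies at the two ends makes this product trivial. Modifying them at the interior vertices then makes each factor trivial, and we continue outwards from the bridge.

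The cocycle now has values in $\exp(I^l\mathcal X)$ with $l$ large, so it splits by Lemma 1.3.1. The corrected maps glue to a global t.f. conjugacy. This descends to a formal conjugacy, because $H^0(D,\mathcal O)=\mathbb C[[x,y]]$.

*Determinacy implies finite formal type.* Take a small cocycle of automorphisms of $\mathcal F$. By Lemma 1.3.3, it defines a form $\omega'$ close to $\omega$ and of the same semi-local type. By hypothesis the two forms are conjugate. By Lemma 1.3.4, the conjugacy can be chosen tangent to the identity to high order. It then lifts to a small automorphism along $D$, since the lifts of $\partial_x,\partial_y$ have poles of bounded order. Consequently:

$(*)$ *Every small cocycle of automorphisms of $\mathcal F$ is the coboundary of a small cochain of automorphisms of $\mathcal F$.*

If $\omega$ were dihedral of infinite order, $(*)$ applied along the bridge would force every small diffeomorphism of $u$ to commute with $\sigma$. This is false.

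Suppose there were a subtree $K$ with $\chi(K)>0$. For green $*\in K$, let $G_*$ be the group of diffeomorphisms of $u_*$ tangent to the identity, and put $G_*^n=\exp F^nE_*$. Red vertices contribute trivial transverse parts. So $(*)$ gives a fixed $l$ such that, for all large $n$, the image of the algebraic coboundary map
$$\prod_{v\in K\text{ green}}G_v/G_v^n\longrightarrow\prod_{e\in K}G_e/G_e^n$$
contains $\prod_eG_e^l/G_e^n$. Comparing dimensions with (4) gives $n\chi(K)\le O(1)$, which is impossible.

By Lemma 2.2.2 and Main Theorem 2, $\omega$ is t.f.f. ∎

## 5. Genericity of t.f.f. singularities

### 5.1. Perturbing holonomies

The first lemma is related to the generic free product theorem of [MRR]. We give a direct formal proof.

**Lemma 5.1.1.** *If $a,b\in\widehat{\mathrm{Diff}}(\mathbb C,0)$ are not the identity, there are arbitrarily small $\phi$ such that $a\phi b\phi^{-1}$ is not periodic.*

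*Proof.* We may suppose that $g=ab$ is periodic, and linearize it. If $b$ is then linear, so is $a$. Let $\alpha,\beta\ne1$ be their multipliers, and choose $m$ large with $\alpha^m\ne1\ne\beta^m$. Conjugating $b$ by $z+z^{m+1}$ makes $a$ and $b$ non-commuting. If the new product is periodic, we linearize it again.

We may thus assume that $g$ is linear of order $n$, and that $b=\beta z(1+\kappa z^m+\cdots)$ with $\kappa\ne0$. Take $i>m$ large with $n\mid i+m$. Put $W=z^{i+1}\partial_z$ and $\phi_s=\exp(sW)$. Then
$$b^*W=\beta^iz^{i+1}\big(1+(i-m)\kappa z^m+\cdots\big)\partial_z.$$
The derivative of $(a\phi_sb\phi_s^{-1})^n$ at $s=0$ is $\sum_{j=0}^{n-1}(g^j)^*(b^*W-W)$. Its coefficient of $z^{i+m+1}$ is $n\beta^i(i-m)\kappa\ne0$. So for some $s$ this $n$-th power is tangent to the identity and non-trivial. ∎

**Lemma 5.1.2.** *Let $e$ be a green edge at a singular point $c$. Every diffeomorphism close to the holonomy of $e$ is the holonomy along $e$ of a t.f. foliation on $U_c$ close to $\mathcal F$.*

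*Proof.* The strong holonomy of a saddle-node is never periodic. So we can assume that $e\subset\{y=0\}$ and $Y=x^{p+1}\partial_x+b\,y\partial_y$, where either $Y$ is as in (2), or $p=0$ and $b=\lambda\in\mathbb Q_{<0}$. Let $\gamma$ be a circle in $e$ starting at $x_0$, and put
$$\varepsilon(x)=\exp\int_{x_0}^xb(s,0)s^{-p-1}ds.$$
Let $\Lambda$ be the multiplier of the holonomy.

Adding $\kappa x^my^{n+1}\partial_y$ to $Y$ leaves the $n$-jet of the holonomy unchanged. It changes the next coefficient by
$$\kappa\Lambda\int_\gamma x^{m-p-1}\varepsilon^n\,dx.$$
If $\Lambda^n\ne1$, integration by parts shows that the integral is non-zero for large $m$. If $\Lambda^n=1$ and $p\ge1$, then $\varepsilon^n$ is single valued with an essential singularity, so the integral is non-zero for infinitely many $m>0$. If $\Lambda^n=1$ and $p=0$, take $m=-n\lambda$.

In all cases we can choose exponents $m_n\to\infty$ with non-zero integral. We then determine the $\kappa_n$ successively so that $Y+\sum_{n\ge l}\kappa_nx^{m_n}y^{n+1}\partial_y$ has the prescribed holonomy. The added series is t.f., and it is small for large $l$. ∎

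### 5.2. Proof of Main Theorem 4

Let $\omega$ be non-dicritical. By [CS], some singular point $c_0$ is not a corner. Root the nerve at $c_0$. Every other vertex has one *inner* edge, leading towards $c_0$, and its remaining edges are *outer*. Consider the following property.

**(G)** *The farther endpoint of each green edge is either a green corner, or a component whose outer edges are all green, at most one of them having non-trivial holonomy.*

Under (G) these farther endpoints have degree 1. So there is no bridge.

*Openness.* The reduction, the linear parts and any fixed jet of the holonomies depend on a finite jet of $\omega$. Hence red edges stay red under small perturbations.

Green edges stay green, by induction from the ends of the tree. At a green corner, the perturbed saddle has a periodic outer holonomy, so it is linearizable. At a component, the outer holonomies stay periodic with unchanged multipliers. At most one of them is therefore non-trivial, and the inner holonomy is periodic. Thus (G) is open.

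*Density.* As in [MS, §6.2], we proceed from the ends towards the root. On each $U_v$ we construct a foliation close to $\mathcal F$ whose outer holonomies agree, up to small conjugacy, with those already constructed.

Let $v$ be a component, with prescribed outer holonomies $h_1,\dots,h_r$. If at least two are non-trivial, repeated use of Lemma 5.1.1 gives small conjugates whose product is not periodic. In either case, take the inverse of the product as inner holonomy, and apply Lemma 1.3.2.

Let $v$ be a singular point with an outer edge that is green for $\mathcal F$. We realize the prescribed holonomy by Lemma 5.1.2. If $v\ne c_0$, it is a corner. If it is a saddle-node, its inner edge lies on the strong separatrix and is red. If it is a saddle and its new inner edge is green, it is a green corner.

Let $v$ be any other singular point. If it has a green inner edge, we make that edge red by Lemma 5.1.2. Otherwise we leave the germ unchanged. The outer holonomy of $\mathcal F$ at $v$, if there is one, is non-periodic and hence finitely determined. By Lemma 1.3.4, any two diffeomorphisms close to it are conjugate by a small map, so the required compatibility holds.

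By Lemmas 1.3.2 and 1.3.3, these foliations glue to give a form $\omega'$ as close to $\omega$ as we wish. By construction it satisfies (G). ∎

**Remark 5.2.1.** Main Theorem 4 does not extend to all forms. Those with two dicritical components make up a non-empty Krull open set, and by Main Theorem 2 none of them is t.f.f.
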